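\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\vS}{\vec S}
\newcommand{\td}{tree-decom\-po\-si\-tion}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Sharp bounds in the duality theorems\\ for blocks and profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diestel, Eberenz and Erde showed that the absence of a block, tangle or profile is witnessed by a tree whose nodes carry forbidden stars of separations, each modified by an unspecified number of shifts. We prove that a star of size $n$ needs at most $n+1$ shifts, and that $n$ can be necessary. This gives certificates of polynomial size for the absence of a $k$-profile in a graph.

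We also prove that every graph without a $k$-block has a \td\ whose torsos have fewer than $k$ vertices of degree above $O(k^2/\log^2k)$, and that this order is best possible. This answers two questions of Wei{\ss}auer, whose bound was quadratic.
\end{abstract}

\section{Introduction}

A duality theorem in the theory of graph connectivity says that if a graph lacks some highly connected substructure, then a tree structure explains why. The model is the theorem of Robertson and Seymour~\cite{GMX} on tangles and branch-decompositions. How much such a theorem tells us depends on how well we can describe the trees.

A \emph{$k$-block} of a graph is a maximal set of at least $k$ vertices that are pairwise \emph{$(<k)$-inseparable}: no two of them are separated by fewer than $k$ other vertices. Blocks and tangles are both examples of \emph{profiles}. Building on work of Diestel and Oum~\cite{DO}, Diestel, Eberenz and Erde~\cite{DEE} proved a duality theorem for every class of regular profiles defined by a collection $\F$ of forbidden sets of separations. They first `uncross' these sets to obtain a collection $\F^*$ of stars. They then close $\F^*$ under an operation called `shifting', and show that there is either a profile of the desired kind or a tree all whose nodes carry stars from this closure.

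Their hypotheses have since been weakened. Diestel, Erde and Wei{\ss}auer~\cite{DEW} showed that submodularity is all one has to assume of the separation system. Von Bergen and Diestel~\cite{BD} obtained a duality theorem, with a different kind of tree, for all standard $\F$ that satisfy a richness condition. Neither result bounds the number of shifts. A star in the tree of~\cite{DEE} may therefore be far removed from the set in $\F$ that is the reason for forbidding it.

Our first result is that the closure is not needed. Write $\F^\circ$ for the set of stars that arise from some $\tau\in\F^*$ by at most $|\tau|+1$ shifts. (Section~\ref{s:back} has the definitions.)

\begin{theorem}\label{t:main}
Let $\vS$ be a finite submodular separation system, and let $\F\supseteq\P_S$. Then exactly one of the following holds:
\begin{itemize}\itemsep=0pt
\item $S$ has a regular $\F$-tangle;
\item there is an $S$-tree over $\F^\circ$.
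\end{itemize}
\end{theorem}

The bound $|\tau|+1$ cannot be lowered to $|\tau|-1$ (Proposition~\ref{p:sharp}). For profiles, Theorem~\ref{t:main} says that four shifts suffice. It follows that the absence of a $k$-profile in a graph has a certificate of polynomial size, even when $k$ is part of the input (Corollary~\ref{c:conp}).

For $k$-blocks one can ask for witnesses that need no mention of separations at all. Finding the trees of~\cite{DEE} hard to work with, Wei{\ss}auer~\cite{W} proved, for $k\ge2$, that a graph with no $(k+1)$-block has a \td\ in which each torso has at most $k$ vertices of degree at least $2k(k-1)$. Conversely, a \td\ in which each torso has at most $k$ vertices of degree at least $k$ rules out a $(k+1)$-block. A qualitative version goes back to Dvo\v r\'ak~\cite{Dv}.

Let $N(k)$ be the least $N$ such that every graph without a $k$-block has a \td\ whose torsos each have at most $N$ vertices of degree at least~$N$. Wei{\ss}auer~\cite[Section~7]{W} asked for the value of $N(k)$. He also asked whether a degree bound linear in $k$ is possible if any bounded number of exceptional vertices is allowed. We know of no earlier improvement on his quadratic bound.

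We determine the best degree bound up to a constant factor, together with its dependence on the adhesion. Logarithms are to base~2, and we have not optimised the constants.

\begin{theorem}\label{t:upper}
Let $k$ be large enough, and let $s$ be an integer with $1\le s\le\frac12\log k$. Every finite graph $G$ has a \td\ of adhesion less than $7\cdot2^sk$ such that, in each torso, the vertices of degree at least $300k^2/s^2$ are pairwise $(<k)$-inseparable in~$G$. If $G$ has no $k$-block, each torso thus has fewer than $k$ such vertices.
\end{theorem}

\begin{theorem}\label{t:lower}
Let $k$ be large enough, and let $m,s$ be any positive integers.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] There is a graph without a $k$-block in which every \td\ has a torso with at least $m$ vertices of degree at least $k^2/(100\log^2k)$.
\item[\rm(ii)] There is a graph without a $k$-block in which every \td\ of adhesion at most $7\cdot2^sk$ has a torso with at least $m$ vertices of degree at least $k^2/(10^4s^2)$.
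\end{enumerate}
\end{theorem}

So the quadratic bound is optimal as long as the adhesion is linear in~$k$, but not in general. Wei{\ss}auer's second question has a negative answer. Taking $s=\lfloor\frac12\log k\rfloor$ and $m=k^2$ answers the first up to a constant factor:

\begin{corollary}
$N(k)=\Theta(k^2/\log^2k)$.\qed
\end{corollary}

Section~\ref{s:back} collects what we need about separation systems. We prove Theorem~\ref{t:main} in Section~\ref{s:abstract} and apply it to graphs in Section~\ref{s:graphs}. Section~\ref{s:torso}, which can be read on its own, contains the proofs of Theorems \ref{t:upper} and~\ref{t:lower}. For graphs we use the terminology of~\cite{Book}.

\section{Background material}\label{s:back}

\subsection{Separation systems}

A \emph{universe} is a lattice with an order-reversing involution $x\mapsto x^*$. A \emph{separation system} $\vS$ in it is a subset closed under this involution, and $S$ is the set of pairs $\{x,x^*\}\subseteq\vS$. Throughout, $\vS$ is finite and \emph{submodular}: for all $x,y\in\vS$ it contains $x\wedge y$ or $x\vee y$. A separation $x$ is \emph{small} if $x\le x^*$.

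For $u,z\in\vS$ we write $u\sqsubseteq z$ if $u\le z$ and $u\wedge y\in\vS$ for all $y\in\vS$ with $y\le z$. In the language of~\cite{DO}, this says essentially that $u^*$ emulates~$z^*$. It is immediate that $\sqsubseteq$ is reflexive and transitive, and that
\begin{equation}\label{e:restrict}
u\sqsubseteq z\ \text{ and }\ z\ge y\in\vS\quad\text{imply}\quad u\wedge y\sqsubseteq y.
\end{equation}
The following lemma is due to Diestel, Erde and Wei{\ss}auer~\cite{DEW}. We include its short proof.

\begin{lemma}\label{l:sep}
For all $a\le b$ in $\vS$ there is an $m\in\vS$ with $m\sqsubseteq b$ and $m^*\sqsubseteq a^*$.
\end{lemma}

\begin{proof}
Choose $m$ minimal with $a\le m\sqsubseteq b$. We have to show that $m\vee x\in\vS$ for all $x\ge a$ in~$\vS$. Suppose $x$ is a maximal counterexample. Then $m\wedge x\in\vS$ and $a\le m\wedge x<m$, so $m\wedge x\not\sqsubseteq m$. Hence some $y\le m$ in $\vS$ has $x\wedge y\notin\vS$. But then $x<x\vee y\in\vS$ and $m\vee(x\vee y)=m\vee x\notin\vS$, contrary to the choice of~$x$.
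\end{proof}

\subsection{Profiles, stars and shifts}

An \emph{orientation} of $S$ is a set $O\subseteq\vS$ with exactly one element from each pair in~$S$. It is \emph{consistent} if it does not contain both $x^*$ and $y$ when $x<y\ne x^*$, and \emph{regular} if it contains all the small separations. Regular consistent orientations are down-closed in~$\vS$.

By a \emph{family} we mean a finite non-empty list of elements of $\vS$, whose order is immaterial and which may have repeated entries. A set \emph{contains} a family if it contains all its entries. Given a set $\F$ of families, an \emph{$\F$-tangle} is a consistent orientation that contains none of them. A \emph{profile} is a $\P_S$-tangle, where
\[
\P_S:=\{\,(a,b,(a\vee b)^*) : a,\,b,\,a\vee b\in\vS\,\}.
\]
A family $(x_0,\dots,x_n)$ is a \emph{star} if $x_i\le x_j^*$ whenever $i\ne j$. If this fails for a pair $i,j$, then by submodularity we can replace $x_i$ with $x_i\wedge x_j^*$, or $x_j$ with $x_j\wedge x_i^*$, and remain in~$\vS$. This is an \emph{uncrossing step}. As entries only decrease, at most one step for each pair turns any family into a star. Let $\F^*$ consist of one such star for each family in~$\F$, chosen arbitrarily, and of all the singletons $(x)$ with $x^*$ small.

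Given a star $(x_0,\dots,x_n)$ and $u\sqsubseteq x_0^*$, its \emph{shift at position $0$ along $u$} is the star
\[
(u^*,\ x_1\wedge u,\ \dots,\ x_n\wedge u).
\]
Shifts at other positions are defined in the same way. Shifting along $x_0^*$ changes nothing, and two consecutive shifts at the same position amount to one. Let $\F^\infty$ be the closure of $\F^*$ under shifts. Thus $\F^*\subseteq\F^\circ\subseteq\F^\infty$.

An \emph{$S$-tree} is a finite tree whose oriented edges are labelled by elements of~$\vS$, the two orientations of an edge receiving inverse labels. It is \emph{over} a set of families if, at every node, the family of incoming labels lies in that set. Any orientation $O$ of $S$ directs the edges of an $S$-tree. By following them we reach a node whose family is contained in~$O$.

The main theorem of~\cite{DEE}, combined with~\cite{DEW}, is Theorem~\ref{t:main} with $\F^\infty$ in place of~$\F^\circ$, up to the following conventions. In~\cite{DEE} stars are sets rather than families, and the definitions make exceptions for separations that are degenerate, small or forced by~$\F$. We make no such exceptions, and our proof does not rely on that theorem.

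\section{Bounded duality for abstract profiles}\label{s:abstract}

Fix $\F\supseteq\P_S$. That the two outcomes of Theorem~\ref{t:main} exclude each other is seen as in~\cite{DEE}.

\begin{lemma}\label{l:sound}
Let $\sigma'$ arise from $\sigma$ by an uncrossing step or a shift. Every regular profile $O$ that contains $\sigma'$ contains~$\sigma$.
\end{lemma}

\begin{proof}
If $b\in\vS$ and $a,\,b\wedge a^*\in O$ then $b\in O$, since otherwise $O$ contains $(a,b^*,b\wedge a^*)\in\P_S$. This settles uncrossing steps. For a shift at $0$ along $u$ it yields $x_1,\dots,x_n\in O$, and $x_0\in O$ because $x_0\le u^*\in O$.
\end{proof}

We shall build our trees from the leaves up. A \emph{rule} is a star with one distinguished position, which we list first. A set $\R$ of rules is \emph{closed} if it is closed under shifts at this position. For $L\subseteq\vS$ let $D(\R,L)$ be the smallest set $D\supseteq L$ such that
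\[
(x_0,\dots,x_n)\in\R\ \text{ and }\ x_1,\dots,x_n\in D\quad\text{imply}\quad x_0^*\in D.
\]
Call $D$ \emph{contradictory} if it contains both $x$ and $x^*$ for some~$x$. If $D(\R,\emptyset)$ is contradictory, then there is an $S$-tree over~$\R$: write the derivations of $x$ and $x^*$ as rooted trees, and join their roots by an edge.

\begin{lemma}\label{l:closed}
Let $\R$ be closed, let $L$ be down-closed, and put $D=D(\R,L)$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $u\sqsubseteq z\in D$, then $u\in D$.
\item[\rm(ii)] If $z_1,z_2\in D$ and $z_2^*\le z_1$, then $D$ is contradictory.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on the derivation of~$z$. If $z\in L$ then $u\in L$. If $z$ is derived by the rule $(z^*,x_1,\dots,x_n)$, then each $x_i\wedge u$ lies in $D$ by \eqref{e:restrict} and induction, so the shift of this rule along $u$ derives~$u$. Assertion (ii) follows from (i) and Lemma~\ref{l:sep}.
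\end{proof}

We regard $\F^\infty$ as a closed set of rules, by allowing every position to be the distinguished one. The next lemma is the argument of Diestel and Oum~\cite{DO}, adapted to this setting.

\begin{lemma}\label{l:base}
If $S$ has no regular $\F$-tangle, then $D(\F^\infty,\emptyset)$ is contradictory.
\end{lemma}

\begin{proof}
Suppose not, and let $L$ be a maximal down-closed set for which $D:=D(\F^\infty,L)$ is not contradictory. Then $L$ contains no star from~$\F^*$ and hence, being down-closed, no family from~$\F$. Call $r\in\vS$ \emph{undecided} if $r,r^*\notin L$. There is such an~$r$, as otherwise $L$ would be a regular $\F$-tangle.

We show that $r^*\in D$ for every minimal undecided~$r$. The set $L\cup\{r\}$ is down-closed: if $y<r$ then $y$ is not undecided, and $y^*\in L$ would imply $r^*\in L$. So $D':=D(\F^\infty,L\cup\{r\})$ is contradictory. In particular $r\notin D$, so $r$ is not small. We claim that every $x\in D'\setminus D$ satisfies
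\begin{equation}\label{e:path}
r\le x,\qquad\text{and}\qquad x^*\in D\ \Rightarrow\ r^*\in D.
\end{equation}
This is clear for $x=r$. Otherwise $x$ is derived by a rule $(x^*,x_1,\dots,x_n)$ with $x_1\notin D$, say. By induction, $r\le x_1\le x$. All the other $x_i$ lie in~$D$, since $x_i\notin D$ would give $r\le x_1\le x_i^*\le r^*$. So if $x^*\in D$, the same star derives $x_1^*\in D$, and then $r^*\in D$ by induction. This proves~\eqref{e:path}.

Now let $x,x^*\in D'$. They do not both lie in~$D$. They do not both lie outside~$D$, for then $r\le x\le r^*$. So \eqref{e:path} yields $r^*\in D$.

Finally, pick a minimal undecided $r_1$ and a minimal undecided $r_2\le r_1^*$. Then $r_1^*,r_2^*\in D$, so $D$ is contradictory by Lemma~\ref{l:closed}(ii), against its choice.
\end{proof}

Let $\R$ now be the set of rules $(y_0,\dots,y_n)$ that arise from a star in~$\F^*$, listed in any order, by shifting at positions $0,1,\dots,n,0$ in turn. Then $\R$ is closed, and its stars lie in~$\F^\circ$. Put
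\[
D:=D(\R,\emptyset)\qquad\text{and}\qquad I:=\{\,x\in\vS: x\le z\text{ for some }z\in D\,\}.
\]
Down-closed sets of this kind were used for branch-width by Oum and Seymour~\cite{OS}. Our aim is to show that $I$ contains everything that can be derived with~$\F^\infty$. For this we need a property that survives shifting.

Call a star $(x_0,\dots,x_n)$ \emph{valid at position $0$} if, for every $u\sqsubseteq x_0^*$,
\[
x_1\wedge u,\ \dots,\ x_n\wedge u\in I\quad\text{implies}\quad u\in I.
\]
Call it \emph{valid} if the corresponding statement holds at each of its positions.

\begin{lemma}\label{l:start}
Every star in $\F^*$ is valid.
\end{lemma}

\begin{proof}
Let $(x_0,\dots,x_n)\in\F^*$ and $u\sqsubseteq x_0^*$, with $x_i\wedge u\in I$ for all $i\ge1$. Shift at $0$ along~$u$. We then shift at $i=1,\dots,n$ in turn, so that before step $i$ the current star $(y_0,\dots,y_n)$ satisfies
\[
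y_0\le u^*,\qquad y_1,\dots,y_{i-1}\in D,\qquad y_i,\dots,y_n\in I.
\]
For step $i$ pick $z\in D$ with $y_i\le z$. Lemma~\ref{l:sep} gives an $m\sqsubseteq z$ with $m^*\sqsubseteq y_i^*$. Shift at $i$ along~$m^*$. The new entry at $i$ is~$m$, which lies in $D$ by Lemma~\ref{l:closed}(i). Every other entry $y_j$ becomes $y_j\wedge m^*\sqsubseteq y_j$. Hence entries in $D$ stay in~$D$, entries in $I$ stay in~$I$, and $y_0$ does not increase.

After step $n$ we have a rule in $\R$ that derives $y_0^*\ge u$. So $u\in I$.
\end{proof}

\begin{lemma}\label{l:relative}
Let $u\sqsubseteq z$, and put $J:=\{\,y\in\vS: y\le z,\ y\wedge u\in I\,\}$. Then $J$ is down-closed, and the following hold for all $a,b\le z$ in~$\vS$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $(x_0,\dots,x_n)$ is valid, $x_0^*\le z$ and $x_1,\dots,x_n\in J$, then $x_0^*\in J$.
\item[\rm(ii)] If $a,b\in J$ and $a\vee b\in\vS$, then $a\vee b\in J$.
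\item[\rm(iii)] If $a\in J$ and $b\wedge a^*\in J$, then $b\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $J$ is down-closed because $I$ is and $u\sqsubseteq z$. For (i), apply the definition of validity to $u':=u\wedge x_0^*\sqsubseteq x_0^*$, noting that $x_i\wedge u'=x_i\wedge u$ for $i\ge1$.

For (ii), the triple $(a,b,(a\vee b)^*)\in\P_S$ has an uncrossing $(a',b',(a\vee b)^*)\in\F^*$ with $a'\le a$ and $b'\le b$. This is valid by Lemma~\ref{l:start}, so (i) applies.

For (iii), consider $(a,b^*,b\wedge a^*)\in\P_S$. Its uncrossing in $\F^*$ is one of
\[
(a\wedge b,\ b^*,\ b\wedge a^*)\qquad\text{and}\qquad(a,\ (a\vee b)^*,\ b\wedge a^*).
\]
Applying (i) at the middle position, we obtain $b\in J$ or $a\vee b\in J$. In both cases $b\in J$.
\end{proof}

\begin{lemma}\label{l:step}
Every shift of a valid star is valid.
\end{lemma}

\begin{proof}
Let $\sigma=(x_0,\dots,x_n)$ be valid, let $w\sqsubseteq x_0^*$, and let $\sigma'=(w^*,x_1\wedge w,\dots,x_n\wedge w)$. If $u\sqsubseteq w$, then $u\sqsubseteq x_0^*$ and $(x_i\wedge w)\wedge u=x_i\wedge u$. So $\sigma'$ is valid at~$0$.

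By symmetry it remains to treat position~$1$. Let $u\sqsubseteq z:=x_1^*\vee w^*$, and define $J$ as in Lemma~\ref{l:relative}. We assume that $J$ contains $w^*$ and $x_i\wedge w$ for all $i\ge2$, and have to show that $u\in I$. We have $x_0\in J$ since $x_0\le w^*$. For $i\ge2$ we have $x_i\le x_1^*\le z$, so $x_i\in J$ by~(iii). As $\sigma$ is valid, (i) gives $x_1^*\in J$. Now (ii) gives $z\in J$, which means that $u\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:sound}, a regular $\F$-tangle contains no star from~$\F^\infty$. So if one exists, there is no $S$-tree over~$\F^\circ$.

Suppose there is none. By Lemmas \ref{l:start} and~\ref{l:step} all stars in $\F^\infty$ are valid. Taking $u=x_0^*$ in the definition of validity, we see that $D(\F^\infty,\emptyset)\subseteq I$. By Lemma~\ref{l:base} there is an $x$ with $x,x^*\in I$. Pick $z_1,z_2\in D$ with $x\le z_1$ and $x^*\le z_2$. Then $z_2^*\le z_1$, so $D$ is contradictory by Lemma~\ref{l:closed}(ii). Hence there is an $S$-tree over~$\R$, and this is an $S$-tree over~$\F^\circ$.
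\end{proof}

The number of shifts in Theorem~\ref{t:main} is within one of the truth.

\begin{proposition}\label{p:sharp}
For every $n\ge1$ there are $\vS$ and $\F\supseteq\P_S$ with no regular $\F$-tangle such that every $S$-tree over $\F^\infty$ uses a star of size $n$ that cannot be obtained from $\F^*$ by fewer than $n$ shifts.
\end{proposition}

\begin{proof}
Our universe is the power set of $\{p\}\cup\{a_i,b_i,c_i:1\le i\le n\}$, with complementation. Let $\vS$ consist of the sets
\[
\emptyset,\qquad\{c_i\},\qquad\{b_i,c_i\},\qquad X_i:=\{a_i,b_i\},\qquad M_i:=\{a_i,b_i,c_i\}
\]
and their complements. Any two of the displayed sets are disjoint or comparable, except for $\{b_i,c_i\}$ and~$X_i$, whose union $M_i$ and difference $\{c_i\}$ lie in~$\vS$. So $\vS$ is submodular. Let $\F$ consist of $\P_S$, the star $\tau=(X_1,\dots,X_n)$ and the singletons~$(M_i^*)$. A regular $\F$-tangle would contain every $M_i$, and hence~$\tau$, so there is none.

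For each point $q$, the sets in $\vS$ that miss $q$ form a regular profile~$O_q$. The only member of $\F$ in $O_p$ is~$\tau$, and the only one in $O_{a_i}$ is~$(M_i^*)$. In an $S$-tree over $\F^\infty$, let $t$ be a node whose star lies in~$O_p$. By Lemma~\ref{l:sound}, every sequence of shifts leading from $\F^*$ to this star starts at $\tau$ and stays in~$O_p$. Each such shift can only replace one $X_i$ with~$M_i$. So it suffices to show that no $X_i$ labels an edge towards~$t$.

If one does, then $O_{a_i}$ directs this edge away from~$t$, and contains the star of a node beyond it. By Lemma~\ref{l:sound}, this star is $(U^*)$ for some $U\sqsubseteq M_i$ with $a_i\in U$. In a tree over stars the labels increase along directed paths, so $U\subseteq X_i$, and hence $U=X_i$. But $X_i\not\sqsubseteq M_i$, since $X_i\cap\{b_i,c_i\}\notin\vS$.
\end{proof}

\section{Witnesses for special tangles, blocks, and profiles}\label{s:graphs}

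The separations $(A,B)$ of a graph $G$ form a universe in which $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ means that $A\subseteq C$ and $B\supseteq D$. Those of order $|A\cap B|<k$ form a submodular system~$\vS_k$. An $S_k$-tree over stars defines a \td, whose part at a node is the intersection of the sides $B$ of its incoming labels.

We recall three facts from~\cite{DEE}. For $k>2$ all profiles of $S_k$, the \emph{$k$-profiles} of~$G$, are regular. The set $\T$ of triples with $\bigcup_iG[A_i]=G$, whose exclusion defines classical tangles, includes~$\P_{S_k}$. So does the set $\B_k$ of families with $|\bigcap_iB_i|<k$, and the regular $\B_k$-tangles correspond to the $k$-blocks. With $\F\supseteq\T$, with $\F=\B_k$ and with $\F=\P_{S_k}$, Theorem~\ref{t:main} therefore gives Theorems 1, 2 and~3 of~\cite{DEE} with trees over~$\F^\circ$. For profiles the witness becomes short as a whole.

\begin{corollary}\label{c:conp}
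For every graph $G$ on $n$ vertices and every $k>2$, exactly one of the following holds:
\begin{itemize}\itemsep=0pt
\item $G$ has a $k$-profile;
\item $G$ has an $S_k$-tree with $O(n^2)$ nodes, each of whose stars is a singleton $((V(G),A))$ or arises from a triple in $\P_{S_k}$ by at most one uncrossing step and at most four shifts.
\end{itemize}
In particular, deciding from $(G,k)$ whether $G$ has a $k$-profile is in {\rm coNP}.
\end{corollary}

\begin{proof}
A triple in $\P_{S_k}$ needs at most one uncrossing step. So for the dichotomy it remains to bound the size of a smallest tree provided by Theorem~\ref{t:main}. Root it at the midpoint of an edge, and give each node the label of the edge leaving it towards the root. Labels weakly decrease away from the root. By minimality they decrease strictly, since otherwise we could replace a subtree with a smaller one. Likewise, every node with a small label is a leaf. The depth is thus at most $2n+1$.

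The lowest nodes whose labels $(A,B)$ are not small have disjoint non-empty sets $A\setminus B$, so there are at most $n$ of them. Hence $O(n^2)$ nodes have labels that are not small. Each has at most two children, and the bound follows.

As a certificate we take this tree, with the triple and the operations that produce each star. For a shift at $0$ along $u$ we check only that $u\le x_0^*$ and that all the new entries lie in~$\vS_k$. This is all that the proof of Lemma~\ref{l:sound} uses.
\end{proof}

For blocks there is also an exact duality with no uncrossing or shifting in its statement. It is a small variation on an argument in~\cite{W}. Call a vertex $v$ of a part $V_t$ \emph{peripheral} in $V_t$ if there is an $(A,B)\in\vS_k$ with $v\in A\setminus B$ and $|A\cap V_t|<k$.

\begin{proposition}
A graph has no $k$-block if and only if it has a \td\ of adhesion less than $k$ in which each part has fewer than $k$ vertices that are not peripheral.
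\end{proposition}

\begin{proof}
A $k$-block lies in some part $V_t$ of any \td\ of adhesion less than~$k$. None of its vertices is peripheral, as the whole block would then lie in $A\cap V_t$.

Conversely, every graph has a \td\ of adhesion less than $k$ in which any two $k$-subsets of a part are linked by $k$ disjoint paths~\cite[Theorem~2.3]{CDHH}. Every separation in $S_k$ then has a side with fewer than $k$ vertices of a given part. So the vertices of that part which are not peripheral are pairwise $(<k)$-inseparable. If there is no $k$-block, there are fewer than $k$ of them.
\end{proof}

\section{Torso degrees}\label{s:torso}

The \emph{adhesion sets} of a \td\ at a node $t$ are the intersections of $V_t$ with the neighbouring parts, and its \emph{adhesion} is the largest size of any adhesion set. The \emph{torso} at $t$ is obtained from $G[V_t]$ by making the adhesion sets at $t$ complete.

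Given a vertex set $Y$, we say that a vertex $v$ \emph{sees} $y\in Y\setminus\{v\}$ if some $v$--$y$ path has no inner vertex in~$Y$. If $Y=V_t$, then the neighbourhood of any component of $G-Y$ lies in an adhesion set at~$t$. So a vertex in $Y$ is adjacent in the torso to all it sees, while the vertices seen by a vertex outside $Y$ form a clique in the torso.

\subsection{The upper bound}

Let $k$ and $s$ be as in Theorem~\ref{t:upper}, and put $\theta:=2^s\le\sqrt k$. The main task is to construct a single part. For the next two lemmas let $H$ be a graph and $L\subseteq V(H)$. Assume that for every $v\in L$ we are given a set $R_v\ni v$ whose neighbourhood $Z_v:=N(R_v)$ has size at most~$k$. For $v\notin L$ put $Z_v:=\emptyset$.

We want a set $Y$ of which each $v\in L$ sees little. Adding $Z_v$ to $Y$ stops $v$ from seeing beyond~$Z_v$, but gives other vertices more to see. We first find a supply of vertices that can all be added without crowding any~$R_v$, and then choose from it at random.

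A \emph{packing} is a set $\C$ of disjoint non-empty vertex sets, with no edges between them, each contained in some~$R_v$. Given $\C$, write $z(u,C):=|Z_u\cap C|$ and
\[
X:=V(H)\setminus\textstyle\bigcup\C,\qquad
Q:=X\cup\bigcup\{\,Z_u\cap C: C\in\C,\ u\in N(C),\ z(u,C)\le\theta\,\}.
\]
Note that $N(C)\subseteq X$ for all $C\in\C$.

\begin{lemma}\label{l:pack}
There is a packing $\C$ such that $|N(C)|\le6k$ for all $C\in\C$, and $|Q\cap R_v|\le5\theta k$ for all $v\in L$.
\end{lemma}

\begin{proof}
Give each pair $(u,C)$ with $C\in\C$ and $u\in N(C)$ the weight $\theta+\min\{z(u,C),\theta\}$. Let $\Phi(\C)$ be the sum of $\theta|X|$ and all these weights. Choose a packing, possibly empty, that minimises~$\Phi$.

Fix $v\in L$, and write $R=R_v$ and $Z=Z_v$. We obtain another packing by taking $R$ and the non-empty sets among the $C':=C\setminus(R\cup Z)$ with $C\in\C$. This replaces $X$ with $(X\setminus R)\cup Z$, and
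\[
N(C')\subseteq(N(C)\setminus R)\cup(C\cap Z).
\]
The new contributions to $\Phi$ are at most $\theta k$ from the vertices added to~$X$, at most $2\theta k$ from the pairs $(u,R)$, and at most $2\theta k$ from the pairs $(u,C')$ with $u\in C\cap Z$.

On the other hand, we save $\theta|X\cap R|$. Each old pair $(u,C)$ either disappears or becomes a pair $(u,C')$ of no greater weight. If $u\in R$ it disappears, which saves the first summand $\theta$ of its weight. If $z(u,C)\le\theta$, we save at least $|Z_u\cap C\cap R|$ on the second summand. By the minimality of~$\Phi$, therefore,
\[
|Q\cap R|+\theta\sum_{C\in\C}|N(C)\cap R|\le5\theta k.
\]
This gives the second assertion. For the first, choose $v$ with $C\subseteq R_v$. Then $N(C)\subseteq R\cup Z$, so $|N(C)|\le5k+k$.
\end{proof}

We use two standard tools; see~\cite{AS}. The first is Chernoff's bound: a sum of independent random variables with values in $[0,b]$, whose mean is at most~$\mu$, exceeds $2\mu$ with probability at most $e^{-\mu/(3b)}$. The second is the local lemma: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $q$ of the others, and $ep(q+1)\le1$, then with positive probability none of them occurs.

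\begin{lemma}\label{l:part}
There is a set $Y\subseteq V(H)$ such that
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] every component $D$ of $H-Y$ lies in some $R_v$ and has $|N(D)|\le6\theta k$;
\item[\rm(ii)] every $v\in L$ sees at most $288k^2/s^2+6\theta k$ vertices of~$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\C$ from Lemma~\ref{l:pack}. For $C\in\C$ and $j=1,\dots,s$ let
\[
Y_C^j:=N(C)\cup\bigcup\{\,Z_u\cap C: u\in N(C),\ z(u,C)<2^j\,\}.
\]
Then $|Y_C^j|\le2^j|N(C)|\le6\theta k$, and
\[
\sum_{j=1}^s2^{-j}|Y_C^j|\le\sum_{u\in N(C)}\Big(1+\sum_{j:\,2^j>z(u,C)}2^{-j}z(u,C)\Big)\le3|N(C)|\le18k.
\]
So at least $s/2$ values of $j$ satisfy $|Y_C^j|\le36k\,2^j/s$. Choose $j(C)$ uniformly among these, independently for different~$C$. Put $Y_C:=Y_C^{j(C)}$ and $Y:=X\cup\bigcup_CY_C$. Then $Y\subseteq Q$, and $Y\cap(C\cup N(C))=Y_C$ for all~$C$.

Every component of $H-Y$ lies in some $C$ and has its neighbours in~$Y_C$. This proves~(i). A vertex of $C$ sees only vertices of~$Y_C$, which proves (ii) for $v\notin X$.

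Now let $v\in X\cap L$. At most $5\theta k+k\le6\theta k$ vertices of $Y$ lie in $R_v\cup Z_v$. Suppose $v$ sees some $y\notin R_v\cup Z_v$. The path witnessing this has an inner vertex in $Z_v\setminus Y$. Its interior avoids~$X$, and hence lies in a single $C\in\C$. Then $v\in N(C)$ and $y\in Y_C$, and $z(v,C)\ge2^{j(C)}$ because $Z_v\cap C\not\subseteq Y$. The number of such $y$ is therefore at most
\[
\Lambda_v:=\sum_{C:\,v\in N(C)}\Lambda_{v,C},\qquad\text{where}\quad
\Lambda_{v,C}:=\begin{cases}|Y_C|&\text{if }2^{j(C)}\le z(v,C),\\0&\text{otherwise.}\end{cases}
\]
The summands are independent and at most $6\theta k$, and
\[
\mathbb E\,\Lambda_{v,C}\le\frac2s\sum_{j:\,2^j\le z(v,C)}\frac{36k\,2^j}{s}\le\frac{144k}{s^2}\,z(v,C).
\]
As $\sum_Cz(v,C)\le k$, the mean of $\Lambda_v$ is at most $\mu:=144k^2/s^2$. Hence
\[
\Pr(\Lambda_v>2\mu)\le\exp\big(-8k/(\theta s^2)\big)\le\exp\big(-32\sqrt k/\log^2k\big).
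\]
The variable $\Lambda_v$ depends on $j(C)$ only if $v\in N(C)$ and $C$ meets~$Z_v$. There are at most $k$ such~$C$, each with at most $6k$ neighbours. For large $k$ the local lemma thus applies with $q=6k^2$. It yields a choice for which all $\Lambda_v\le2\mu$, and (ii) follows.
\end{proof}

We assemble the parts by a familiar recursion, used for example by Grohe and Marx~\cite{GM}. The set along which the next part is to be attached either can be split by a separation of small order, or tells us which side of each such separation is the minor one.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $K:=7\theta k$ and $d:=300k^2/s^2$. For large $k$ we have $\theta s^2\le k/2$, and hence $288k^2/s^2+13\theta k<d$. We prove the following by induction on~$|H|$.
\begin{quote}\em
Let $H\subseteq G$, and let $W\subseteq V(H)$ have size at most~$K$. Then $H$ has a rooted \td\ of adhesion less than $K$ whose root part contains~$W$, and such that in each torso the vertices of degree at least $d$ are pairwise $(<k)$-inseparable in~$G$. This holds even if $W$ is made complete in the root torso.
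\end{quote}
If $|H|\le K$, a single part will do. Otherwise we may enlarge $W$ so that $|W|=K$. We shall find a root part $Y\supseteq W$ such that
\begin{enumerate}\itemsep=0pt
\item[(a)] $|N_H(D)|<K$ for every component $D$ of $H-Y$;
\item[(b)] in the graph on $Y$ in which two vertices are adjacent if they see each other in $H$ or both lie in~$W$, the vertices of degree at least $d$ are pairwise $(<k)$-inseparable in~$H$, and hence in~$G$.
\end{enumerate}

Suppose first that $H$ has a separation $(A,B)$ of order less than $k$ with $|W\setminus A|\ge k$ and $|W\setminus B|\ge k$. Let $Y:=W\cup(A\cap B)$. Then (b) holds since $|Y|<K+k<d$. A component $D$ of $H-Y$ lies in $A\setminus B$, say. Its neighbours then lie in $(W\cap A)\cup(A\cap B)$, which has fewer than $(K-k)+k$ elements. This proves~(a).

Suppose now that there is no such separation. Let $L$ be the union of the sets $A\setminus B$ over all separations $(A,B)$ of $H$ of order less than $k$ with $|W\setminus B|<k$. For each $v\in L$ let $R_v$ be one such set containing~$v$. By assumption, of any two vertices separated in $H$ by fewer than $k$ others at least one lies in~$L$. Take $Y_0$ from Lemma~\ref{l:part}, and let $Y:=Y_0\cup W$.

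Every component $D$ of $H-Y$ lies in a component $D_0\subseteq R_v$ of $H-Y_0$. So $N_H(D)\subseteq N_H(D_0)\cup(W\cap R_v)$, a set of size less than $6\theta k+k\le K$. This proves~(a). Any vertex of $Y\setminus W$ seen by $v$ with respect to $Y$ is also seen by $v$ with respect to~$Y_0$. So in the graph of (b) the vertices of $Y\cap L$ have degree at most $288k^2/s^2+6\theta k+K<d$. The vertices outside $L$ are pairwise $(<k)$-inseparable, which proves~(b).

By (a), for every component $D$ of $H-Y$ the graph $H[D\cup N_H(D)]$ misses a vertex of~$W$. Apply the induction hypothesis to it, with $N_H(D)$ in the role of~$W$. Join the roots of the resulting decompositions to a new root with part~$Y$. The new adhesion sets are the sets $N_H(D)$. The old torsos change only by making these complete, and the new root torso, with $W$ made complete, is the graph in~(b). This completes the induction. The theorem is the case $H=G$, $W=\emptyset$.
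\end{proof}

\subsection{The lower bound}

In Lemma~\ref{l:part} we gained a factor of $s^2$ by choosing among $s$ scales. We now construct graphs in which all scales are equally costly. Let $k$ be large, let $\ell:=\lfloor\log(k-2)\rfloor$, and for an integer $1\le r\le\ell$ put
\[
n:=\Big\lfloor\frac{k-1}{r+2}\Big\rfloor\qquad\text{and}\qquad\Delta:=\frac{n\,2^\ell}{8(r+1)}.
\]

A \emph{gadget} consists of a grid with $n2^{r+1}$ rows and $k^2$ columns, a \emph{hub} adjacent to all the vertices of the grid, and $n$ further disjoint long paths, its \emph{tails}. We choose $n$ rows and join the first vertex of each to an end of its own tail. The other rows are divided into \emph{bundles}: for each $i=0,\dots,r$ there are $n$ bundles of \emph{type}~$i$, each made of $2^i$ rows.

A \emph{cluster} consists of $2^\ell$ disjoint gadgets and some further vertices, as follows. For each $i$, partition the $n2^\ell$ bundles of type $i$ into $n2^i$ classes, each made of $2^{\ell-i}$ bundles from distinct gadgets. For each class add a \emph{connector} of type~$i$, adjacent to the first vertices of all the rows in that class. Every connector has degree~$2^\ell$.

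Let $G_{r,m}$ be obtained from $m$ disjoint clusters by adding a matching that has one edge between every two tails, whether in the same cluster or not.

\begin{lemma}\label{l:noblock}
$G_{r,m}$ has no $k$-block.
\end{lemma}

\begin{proof}
A vertex of a $k$-block has degree at least $k-1$, since otherwise its neighbourhood would separate it from another vertex of the block. All vertices other than hubs have degree at most $\max\{5,2^\ell\}\le k-2$. But any hub is separated from all other hubs by the $n(r+1)$ connectors and $n$ tail ends adjacent to its grid, and $n(r+2)<k$.
\end{proof}

\begin{lemma}\label{l:large}
Consider a \td\ of $G_{r,m}$. If $r=\ell$, or if the adhesion is less than $n2^{r-1}$, then some torso has at least $m$ vertices of degree at least $\Delta-1$.
\end{lemma}

\begin{proof}
The tails are connected and pairwise adjacent. By the Helly property of subtrees, some part $Y$ meets them all. It suffices to find in each cluster a vertex that sees at least $\Delta$ vertices of $Y$ in that cluster. For then either this vertex, or any of those it sees in the cluster, has degree at least $\Delta-1$ in the torso.

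Suppose some cluster has no such vertex, and consider one of its gadgets. The hub sees all the vertices of $Y$ in the grid, so there are fewer than $\Delta<k^2$ of these. Pick a column that avoids~$Y$, and let $D$ be the component of $G_{r,m}-Y$ containing it. From this column, walk along each row to its first vertex, and on along its tail if it has one. If the walk meets~$Y$, call its first vertex in $Y$ the \emph{stop} of that row. Stops of different rows are distinct, belong to the gadget, and lie in~$N(D)$. Let $b$ be their number. Since $Y$ meets every tail, $b\ge n$.

Call a bundle \emph{open} if one of its rows has no stop. Its connector then has a neighbour in~$D$, and so it sees all $b$ stops. Let $o_i$ be the number of open bundles of type $i$ in our gadget. We have $o_r\ge n/2$. Indeed, otherwise the grid contains more than $n2^{r-1}$ stops. If $r=\ell$ this exceeds~$\Delta$, and otherwise it contradicts the bound on the adhesion.

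Let $h$ be minimal with $o_h\ge n/2$. Then $b\ge n2^{h-2}$. For $h=0$ we know this already, and for $h>0$ more than $n/2$ bundles of type $h-1$ have a stop in every row. Therefore
\begin{equation}\label{e:gadget}
b\sum_{i=0}^r2^{-i}o_i\ \ge\ n2^{h-2}\cdot2^{-h}\cdot\frac n2\ =\ \frac{n^2}8.
\end{equation}
Give each connector of type $i$ the weight~$2^{-i}$. The connectors of our cluster then have total weight $n(r+1)$. Each sees the stops of every gadget in which its bundle is open, and these gadgets are disjoint. Summing \eqref{e:gadget} over the $2^\ell$ gadgets, we find that the weighted average of the number of stops seen by a connector is at least $2^\ell n^2/(8n(r+1))=\Delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For large $k$ we have $n\ge k/(2(r+2))$ and $2^\ell\ge k/3$, and so
\[
\Delta-1\ge\frac{k^2}{50(r+2)^2}\qquad\text{for all }r\le\ell.
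\]
Assertion (i) follows from Lemmas \ref{l:noblock} and~\ref{l:large} with $r=\ell$. For (ii) take $r=\min\{\ell,2s+10\}$. If $r<\ell$, then
\[
n2^{r-1}\ge\frac{2^{2s+9}k}{4s+24}>7\cdot2^sk,
\]
so Lemma~\ref{l:large} applies in either case. As $r+2\le14s$, we have $\Delta-1\ge k^2/(10^4s^2)$.
\end{proof}

\end{document}
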